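# Faithful transitive amenable actions of groups acting on trees: a complete criterion for finite edge groups, and all faithful HNN extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which countable groups that split over a finite subgroup admit a faithful, transitive, amenable action, and we express the criterion in terms of the vertex groups. Unless the group is virtually cyclic or has a non-trivial finite normal subgroup, the action can be chosen highly transitive. For arbitrary edge groups, we prove that every HNN extension acting faithfully on its Bass–Serre tree admits a faithful, transitive, amenable action. It follows that every infinite, finitely generated one-relator group admits one.

## 1. Introduction

Groups and $\Gamma$-sets are countable. A *mean* is a finitely additive probability measure defined on all subsets. A $\Gamma$-set is *amenable* if it carries an invariant mean, and $\Lambda\le\Gamma$ is *co-amenable* if $\Gamma/\Lambda$ is amenable. An action on an infinite set is *highly transitive* if it is $k$-transitive for all $k$.

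Following Glasner and Monod [GM], let $\mathcal A$ be the class of infinite groups with a faithful, transitive, amenable action. A group has *property (F)* if each of its amenable actions has a fixed point. It is *virtually (F)* if a subgroup of finite index has (F).

### Previous results

Free groups lie in $\mathcal A$ by van Douwen [vD]. Glasner and Monod [GM] proved that a free product of two infinite groups lies in $\mathcal A$ unless one factor has (F) and the other is virtually (F). For amalgams and HNN extensions, the best results we know of are the following.

* Moon [Mo1, Mo2] treated cyclically pinched one-relator groups, doubles of amenable groups, and certain amalgams over finite subgroups with an amenable factor.
* Fima [Fi] treated amalgams and HNN extensions over finite subgroups, assuming that each vertex group has a faithful amenable action with infinite orbits which is free on the edge groups. He deduced a result for finite graphs of groups.
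* Fima, Moon and Stalder [FMS] made the action highly transitive when the vertex groups are infinite and amenable and the edge group is finite and highly core-free. For high transitivity without amenability, see [HO, FLMS].
* Azuelos and Gaboriau [AG] proved that a finitely generated group with infinitely many ends is in $\mathcal A$ if it has no non-trivial finite normal subgroup and has an amenable action without finite orbits. They also treated graphs of groups which are not trees, under a malnormality assumption. Their method for tree actions requires two edge stabilizers with finite intersection.

### Finite edge groups

For an invariant mean $m$ on a $G$-set, put
$$N(m)=\{g\in G: m(\operatorname{Fix}g)=1\}.$$
This is a normal subgroup of $G$. We call subgroups of this form *closed*, and write $R(G)$ for the intersection of all closed subgroups. For example, $R(G)=1$ if $G$ is residually amenable.

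A group *splits over* $\Sigma$ if it is $\mathrm{HNN}(H,\Sigma,\theta)$, or $\Gamma_1*_\Sigma\Gamma_2$ with $\Gamma_1\ne\Sigma\ne\Gamma_2$.

**Theorem A.** *Let $\Gamma$ split over a finite subgroup, and let $K$ be its largest finite normal subgroup. Then*
$$\Gamma\in\mathcal A\iff \Gamma\text{ is not virtually (F), and }K\cap R(\Gamma)=1 .$$
*If these conditions hold, $K=1$, and $\Gamma$ is not virtually cyclic, then $\Gamma$ has a faithful, highly transitive, amenable action.*

Both conditions can be read off from the vertex groups. Let $\Gamma$ be the fundamental group of a finite connected graph of groups $(\Gamma_v,\Sigma_e)$ with finite edge groups. Call a family of closed subgroups $N_v\trianglelefteq\Gamma_v$ *compatible* if, for each edge $e$, the subgroups at its two ends have the same preimage $N_e$ in $\Sigma_e$. By Lemma 2.1 there is a least compatible family.

**Theorem B.** *Assume that $\Gamma$ is not equal to a vertex group. Let $(N_v)$ be the least compatible family, and let $\overline\Gamma$ be the fundamental group of the graph of groups $(\Gamma_v/N_v,\Sigma_e/N_e)$. Then:*

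1. *$R(\Gamma)\cap\Gamma_v=N_v$ for all $v$.*
2. *$\Gamma$ is virtually (F) if and only if $\Gamma$ is finitely generated and $\overline\Gamma$ is finite.*
3. *$\Gamma\in\mathcal A$ if and only if $K\cap N_v=1$ for all $v$, and either $\overline\Gamma$ is infinite or $\Gamma$ is not finitely generated.*

A special case is the following sharp form of [Fi, Theorem 1.2]. It assumes neither faithfulness nor infinite orbits. For $\Sigma=1$, part 2 is the theorem of Glasner and Monod.

**Corollary 1.1.** *Let $\Sigma$ be finite.*

1. *If $H$ has an amenable action which is free on $\Sigma$ and $\theta(\Sigma)$, then $\mathrm{HNN}(H,\Sigma,\theta)\in\mathcal A$.*
2. *Let $\Gamma_1,\Gamma_2\neq\Sigma$ have amenable actions which are free on $\Sigma$. Then $\Gamma_1*_\Sigma\Gamma_2\notin\mathcal A$ if and only if, up to exchanging the factors, $\Gamma_1=L\rtimes\Sigma$ where $L$ has (F), and $\Gamma_2$ is virtually (F).*

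### Arbitrary edge groups

Trees have at least one edge, and actions on them have no inversions. An action is *minimal* if it preserves no proper subtree. We write $\Gamma_e$ for the stabilizer of an edge $e$. The next theorem has no finiteness, malnormality or acylindricity assumption.

**Theorem C.** *Let $\Gamma$ act minimally on a tree $T$, with kernel $K$ and without a fixed end.*

1. *If $\Gamma\backslash T$ is not a tree, then $\Gamma\in\mathcal A$ if and only if $K$ acts faithfully on some transitive amenable $\Gamma$-set. In particular, $\Gamma\in\mathcal A$ if $K=1$.*
2. *Suppose $K=1$. Suppose there are a co-amenable subgroup $\Lambda$, an edge $e$, and a surjection $\varphi$ from $\Lambda$ onto an amenable group, such that $\varphi(\Lambda\cap\Gamma_e)$ has infinite index. Then $\Gamma\in\mathcal A$.*

**Corollary 1.2.** *The following groups lie in $\mathcal A$.*

1. *Every $\Gamma=\mathrm{HNN}(H,\Sigma,\theta)$ such that $\Sigma$ contains no non-trivial normal subgroup of $\Gamma$.*
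2. *Every $\Gamma=\Gamma_1*_\Sigma\Gamma_2$ with $\Gamma_1\ne\Sigma\ne\Gamma_2$ such that $\Sigma$ contains no non-trivial normal subgroup of $\Gamma$, provided $\Sigma$ is separable in $\Gamma$ or has image of infinite index in some amenable quotient of $\Gamma$.*
3. *Every infinite, finitely generated one-relator group.*

Part 3 was known for several families, including one-relator groups with torsion [AG].

Theorem A is deduced from a statement which also allows infinite edge groups. Consider the following condition.

> $(*)$ $\Gamma$ acts minimally on a tree $T$ with kernel $K$, no end is fixed, $T$ is not a line, and some finite path has finite pointwise stabilizer.

**Theorem D.** *Assume $(*)$ and $K\cap R(\Gamma)=1$. Suppose there is an edge $e$ such that, for every $n$, some amenable $\Gamma$-set has at least $n$ $\Gamma_e$-orbits in each of its $\Gamma$-orbits. Then $\Gamma\in\mathcal A$. If $K=1$, then $\Gamma$ has a faithful, highly transitive, amenable action.*

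The hypothesis on orbits holds whenever $\Gamma\backslash T$ is not a tree: use a quotient $\Gamma\to\mathbb Z$ which kills the edge stabilizers.

For amalgams over infinite subgroups we obtain only sufficient conditions.

The proofs have two main steps. We cut an amenable action along a set of edges of small mean, which makes its stabilizers preserve proper subtrees (Section 3). We then use ping-pong to place conjugates of these stabilizers in one subgroup with trivial normal core (Section 4).

## 2. Means

We use the following standard facts.

**(M1)** Invariant means push forward under equivariant maps. An invariant subset of positive mean is amenable.

**(M2)** If $m,m'$ are invariant means on $X,X'$, then
$$(m\otimes m')(S)=\int m'(\{y:(x,y)\in S\})\,dm(x)$$
is an invariant mean on $X\times X'$. It satisfies $(m\otimes m')(S\times S')=m(S)m'(S')$.

**(M3)** Let $m_n$ be means on $G$-sets $X_n$ with $\sup_S|m_n(gS)-m_n(S)|\to0$ for each $g$. For a free ultrafilter $\omega$, the formula $S\mapsto\lim_\omega m_n(S\cap X_n)$ defines an invariant mean on $\bigsqcup X_n$.

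**(M4)** Co-amenability is transitive. A group with a co-amenable subgroup in $\mathcal A$ is in $\mathcal A$ [GM].

**(M5)** Let $m$ be invariant and $m(Z)=1$, where $Z$ need not be invariant. For every finite $E\subset G$ and $\varepsilon>0$, there is a non-empty finite $F\subset Z$ with $|gF\triangle F|<\varepsilon|F|$ for all $g\in E$.

Fact (M5) is the usual Day–Namioka argument. Approximate $m$ by finitely supported probability measures on $Z$, pass to convex combinations which are almost invariant in norm, and take a level set.

**Lemma 2.1.** *Any intersection $N$ of closed subgroups of $G$ is closed. Moreover, there is an invariant mean $m$ on a $G$-set with $m(\operatorname{Fix}g)=1$ for $g\in N$ and $m(\operatorname{Fix}g)=0$ for $g\notin N$.*

*Proof.* As $G$ is countable, we can write $N=\bigcap_{i\ge1}N(m_i)$. We use the standard amplification by products. The mean $(m_1\otimes\dots\otimes m_n)^{\otimes n}$ gives $\operatorname{Fix}g$ the value $\prod_{i\le n}m_i(\operatorname{Fix}g)^n$. This equals $1$ if $g\in N$ and tends to $0$ otherwise. Apply (M3). ∎

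A normal subgroup with amenable quotient is closed, by considering the regular action of the quotient. Hence so is a normal subgroup with residually amenable quotient. If $N$ is closed in $G$ and $H\le G$, then $N\cap H$ is closed in $H$.

The next lemma is essentially contained in [GM, §2].

**Lemma 2.2.** *The following are equivalent.*

1. *$G$ is virtually (F).*
2. *$G$ is finitely generated and $R(G)$ has finite index.*
3. *There is $n$ such that every amenable $G$-set has an orbit of size at most $n$.*

*In this case $R(G)$ is the unique subgroup of finite index with (F).*

*Proof.* (1)⇒(2). Let $L$ have finite index and property (F). For any invariant mean on a $G$-set, the points not fixed by $L$ form a null set, by (M1) applied to $L$. So $L\le R(G)$. Since $R(G)$ lies in every subgroup of finite index, $L=R(G)$.

Write $G$ as an increasing union of finitely generated subgroups $G_n$. By (M3) applied to point masses, $\bigsqcup G/G_n$ is amenable. So $L$ fixes a point of it, some $G_n$ has finite index, and $G$ is finitely generated.

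(2)⇒(3). The group $R(G)$ is finitely generated, so its fixed set has mean $1$ in any amenable $G$-set. A point of this set has an orbit of size at most $[G:R(G)]$.

(3)⇒(1). Finite transitive $G$-sets have size at most $n$. So there is a subgroup $L$ of largest finite index, and $L$ has no proper subgroup of finite index. Let $Z$ be an amenable $L$-set. The induced $G$-set $G\times_LZ$ is amenable, by averaging over $G/L$. It therefore has a finite orbit, and this orbit meets $Z$. Thus $Z$ has a finite $L$-orbit, which must be a point. ∎

## 3. Cutting an action along edges

We use basic facts on trees from [Se]. A group acting on a tree satisfies one of the following.

* It fixes a vertex.
* It contains a hyperbolic element. The union of its axes is then its smallest invariant subtree.
* It fixes no vertex and all its elements are elliptic. It then fixes a unique end and preserves the horoballs about that end.

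In particular, in a minimal action every edge lies on an axis. Also, if $\Gamma\backslash T$ is not a tree, there is a surjection $\Gamma\to\mathbb Z$ which kills all vertex stabilizers.

**Lemma 3.1.** *Let $\Gamma$ act minimally on $T$, with kernel $K$ and no fixed end. A normal subgroup $N$ which preserves a proper subtree lies in $K$.*

*Proof.* If $N$ had a hyperbolic element, the union of its axes would be a proper $\Gamma$-invariant subtree. If $N$ fixed a unique end, $\Gamma$ would fix that end. So $N$ fixes a vertex. Its fixed subtree is $\Gamma$-invariant, hence equal to $T$. ∎

The following construction is the main tool. It can be seen as a quantitative form of deleting edges from a quotient graph of groups. Related surgeries are used in [GM] and [AG].

**Lemma 3.2.** *Let $\Gamma$ act minimally on $T$, and fix an edge $e$ and a vertex $o$. Let $m$ be an invariant mean on a $\Gamma$-set $X$. Let $O\subset X$ be a $\Gamma_e$-invariant set meeting every $\Gamma$-orbit. Then there are a $\Gamma$-set $Y$, an equivariant map $Y\to X$, and a mean $\nu$ on $Y$ such that:*

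1. *every point stabilizer of $Y$ preserves a proper subtree of $T$;*
2. *$|\nu(gS)-\nu(S)|\le d(o,go)\,m(O)$ for all $g\in\Gamma$ and $S\subset Y$;*
3. *if $O$ is a single $\Gamma_e$-orbit, then $Y$ has at most two $\Gamma$-orbits.*

*Proof.* The set $\gamma O$ depends only on the edge $\gamma e$. For $x\in X$ put
$$W_x=\{\gamma e:\ \gamma\in\Gamma,\ x\in\gamma O\}.$$
This set of edges is non-empty, and $W_{gx}=gW_x$. Let $Y$ be the set of pairs $(x,P)$, where $P$ is a component of the forest obtained from $T$ by deleting the edges in $W_x$. The group $\Gamma$ acts diagonally, and the projection to $X$ is equivariant. The stabilizer of $(x,P)$ preserves $P\neq T$, which proves (1).

Let $s(x)=(x,P)$, where $P$ is the component containing $o$, and put $\nu=s_*m$. We have $s(gx)=gs(x)$ unless the geodesic $[o,go]$ contains an edge of $W_{gx}$. That happens exactly when
$$gx\in\bigcup\{\gamma O:\ \gamma e\subset[o,go]\}.$$
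So the exceptional points $x$ form a set of mean at most $d(o,go)\,m(O)$. By invariance of $m$,
$$\nu(gS)=m(\{x:s(gx)\in gS\}),\qquad \nu(S)=m(\{x:gs(x)\in gS\}).$$
This proves (2).

Finally let $O=\Gamma_ex_0$ and $(x,P)\in Y$. The component $P$ contains an endpoint of some $\gamma e\in W_x$. After translating by $\gamma^{-1}$ and then by an element of $\Gamma_e$, we have $x=x_0$ and $P$ contains an endpoint of $e$. There are two such pairs, which proves (3). ∎

**Proposition 3.3.** *Let $\Gamma$ act minimally on $T$, with kernel $K$ and no fixed end. Let $X$ be a transitive $\Gamma$-set with an invariant mean for which some orbit of an edge stabilizer is null. If $K$ acts faithfully on $X$, then $\Gamma\in\mathcal A$.*

*Proof.* Apply Lemma 3.2 to the null orbit. Then $\nu$ is invariant, and $Y$ has at most two orbits. One of them has positive mean, so it is amenable. The kernel of the action on this orbit preserves a proper subtree, so it lies in $K$ by Lemma 3.1. It also acts trivially on $X$, since the orbit maps onto $X$. Hence it is trivial. ∎

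**Proof of Theorem C.** (1) Necessity is clear. Conversely, let $K$ act faithfully on an amenable set $\Gamma/\Lambda$. Choose a surjection $\chi:\Gamma\to\mathbb Z$ which kills the vertex stabilizers. By (M4), $X=\Gamma/(\Lambda\cap\ker\chi)$ is amenable. It maps onto $\Gamma/\Lambda$, so $K$ acts faithfully on it. It also maps onto $\mathbb Z$. The fibres of this second map are infinitely many disjoint translates of one another, so they are null. Each orbit of an edge stabilizer lies in a fibre, and Proposition 3.3 applies.

(2) Put $Q=\varphi(\Lambda)$ and $X=\Gamma/\ker\varphi$. By (M4), $X$ is amenable. The group $Q=\Lambda/\ker\varphi$ acts on $X$ on the right, commuting with $\Gamma$. Being amenable, $Q$ fixes a point $m$ of the compact convex set of $\Gamma$-invariant means.

The group $Q$ permutes the $\Gamma_e$-orbits, and the stabilizer of the orbit $O$ of the base point is $\varphi(\Lambda\cap\Gamma_e)$. So $O$ has infinitely many disjoint $Q$-translates, and $m(O)=0$. Apply Proposition 3.3. ∎

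**Proof of Corollary 1.2.** (1) The action on the Bass–Serre tree is faithful and minimal. If $\Sigma\ne H\ne\theta(\Sigma)$, it fixes no end, and Theorem C(1) applies.

Otherwise we may assume that the stable letter $t$ satisfies $tHt^{-1}\le H$, and we use an observation of Monod and Popa [MP]. The sets $\{t^{-j}H:0\le j<n\}$ are fixed pointwise by $H$ and are almost invariant under $t$. So the faithful action on the vertex set $\Gamma/H$ is amenable.

(2) The action on the Bass–Serre tree $T$ is faithful and minimal, and fixes no end. In the case of an amenable quotient, apply Theorem C(2) with $\Lambda=\Gamma$.

If $\Sigma$ is separable, choose $g_i\in\Gamma_i\setminus\Sigma$ and a normal subgroup $\Lambda$ of finite index with $g_1,g_2\notin\Sigma\Lambda$. The finite graph $\Lambda\backslash T$ has all valences at least $2$, so it is not a tree. Thus $\Lambda$ surjects onto $\mathbb Z$ killing its edge stabilizers, and Theorem C(2) applies.

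(3) Non-trivial free groups lie in $\mathcal A$, for instance by (1). By (M4), so does any infinite group with a free normal subgroup and virtually cyclic quotient.

Let $\Gamma$ be a one-relator group on at least two generators. After a change of basis, some generator $t$ has exponent sum zero in the cyclically reduced relator. If $t$ does not occur in the relator, then $\Gamma=H*\mathbb Z$ and (1) applies. Otherwise $\Gamma=\mathrm{HNN}(H,\Sigma,\theta)$, where $H$ is a one-relator group and $\Sigma,\theta(\Sigma)$ are Magnus subgroups, hence free [LS, IV.5]. If both equal $H$, then $\Gamma$ is free-by-cyclic and we are done.

In the remaining case, the kernel $K$ of the action on the tree is a normal subgroup of $H$ contained in a proper Magnus subgroup $M$. Bagherzadeh [Ba] proved that $M\cap hMh^{-1}$ is cyclic for $h\in H\setminus M$. So $K=1$ or $K\cong\mathbb Z$. If $K=1$, use (1).

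If $K\cong\mathbb Z$, use the theorem of Karrass and Solitar [KS]. It says that a one-relator group with a non-trivial finitely presented normal subgroup of infinite index has a free normal subgroup with infinite cyclic or infinite dihedral quotient. ∎

## 4. Assembling small subgroups

Throughout this section we assume $(*)$. In particular, $K$ is finite.

A *half-tree* is a component of $T$ minus an edge. The sets of ends $\partial V$ of half-trees $V$ are non-empty, and form a basis of the Hausdorff topology of $\partial T$. The following facts are well known; we include proofs.

**Lemma 4.1.**

1. *For any half-trees $V,V'$ there is $g\in\Gamma$ with $gV\subset V'$. Hence, for non-empty open $U,U'\subset\partial T$, there is $g$ with $g(\partial T\setminus U)\subset U'$.*
2. *Every half-tree contains two disjoint half-trees.*
3. *Some geodesic path $\sigma$ of positive length has pointwise stabilizer $K$.*
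4. *An element fixing a non-empty open subset of $\partial T$ pointwise lies in $K$.*

*Proof.* (1) Choose a hyperbolic element $a$ whose axis crosses the edge bounding $V'$, with attracting end $a^+\in\partial V'$. If its repelling end $a^-$ is not in $\partial V$, then $a^nV\subset V'$ for large $n$. It therefore suffices to find a translate of $a^-$ outside $\partial V$. Choose a hyperbolic $b$ with $b^+\notin\partial V$. As no end is fixed, some translate $\xi$ of $a^-$ differs from $b^-$. Then $b^n\xi\notin\partial V$ for large $n$.

(2) Since $T$ has a vertex of valence at least $3$, some half-tree has this property. Now use (1).

(3) Choose $\sigma$ whose pointwise stabilizer $D$ has the least possible order. Then $D$ is finite and fixes every geodesic extension of $\sigma$. So it fixes the half-tree $V$ beyond the last edge of $\sigma$. Given $g\in\Gamma$, use (1) to find $\gamma$ with $\gamma(\sigma\cup g\sigma)\subset V$. Then $D$ is contained in both $\gamma D\gamma^{-1}$ and $\gamma gDg^{-1}\gamma^{-1}$. Comparing orders gives $gDg^{-1}=D$. By Lemma 3.1, $D=K$.

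(4) Let $h$ fix $\partial V$ pointwise. It fixes at least three ends, so it is elliptic. It therefore fixes pointwise every line with both ends in $\partial V$. A line through $\sigma$ lies in some half-tree, so by (1) it has a translate in $V$. Thus $h$ fixes a translate of $\sigma$, and $h\in K$. ∎

A set $U\subset\partial T$ is *wandering* for $\Lambda\le\Gamma$ if $\lambda U\cap U=\emptyset$ for all $\lambda\in\Lambda\setminus\{1\}$. Call $\Lambda$ *small* if it satisfies the equivalent conditions of the next lemma.

**Lemma 4.2.** *The following are equivalent.*

1. *$\Lambda\cap K=1$ and $\Lambda$ preserves a proper subtree.*
2. *Every non-empty open subset of $\partial T$ contains a non-empty open wandering set.*
3. *There is a non-empty open wandering set.*

*Proof.* (2)⇒(3) is clear.

(3)⇒(1). Clearly $\Lambda\cap K=1$. If $\Lambda$ acted minimally, every edge would lie on the axis of an element of $\Lambda$. Every non-empty open set would then contain a fixed point of a non-trivial element of $\Lambda$, contradicting (3).

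(1)⇒(2). We first find a $\Lambda$-invariant subtree $P$ containing no half-tree. A fixed vertex has this property. So does an invariant horoball, since every half-tree has an end other than the centre of the horoball. In the remaining case let $P\ne T$ be the union of the axes of $\Lambda$. If $P$ contained a half-tree, it would contain a smaller half-tree $V$ together with its bounding edge. That edge lies on the axis of some $\lambda\in\Lambda$, so $T=\bigcup_{n\in\mathbb Z}\lambda^nV\subset P$, a contradiction.

Now let $V$ be any half-tree and fix a vertex $p\in P$. By Lemma 4.1(2) we may shrink $V$ so that $p\notin V$. Choose a vertex $z\in V\setminus P$. The vertices whose geodesic to $p$ passes through $z$ span a half-tree $V'\subset V$ disjoint from $P$.

Let $V_0$ be the half-tree bounded by the first edge of $\sigma$ and containing its last vertex. Choose $\gamma$ with $\gamma V_0\subset V'$, and let $u$ be the last vertex of $\gamma\sigma$. The geodesic from $P$ to $u$ contains $\gamma\sigma$. Let $V''\subset V$ be the half-tree beyond the last edge of $\gamma\sigma$.

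Suppose $\lambda\in\Lambda$ and $\xi\in\partial V''\cap\lambda\,\partial V''$. The ray from $P$ to $\xi$ passes through $u$ and $\lambda u$. These vertices are equidistant from $P$, so $\lambda u=u$. Then $\lambda$ fixes the geodesic from $P$ to $u$, whence $\lambda\in K\cap\Lambda=1$. So $\partial V''$ is wandering. ∎

By Lemma 3.1, a small subgroup contains no non-trivial normal subgroup of $\Gamma$.

Say that a subgroup $M$ *pushes into* $B\subset\partial T$ if every non-trivial element of $M$ maps $\partial T\setminus B$ into $B$.

**Lemma 4.3.**

1. *If $M$ is small and $B$ is non-empty and open, then a conjugate of $M$ pushes into $B$.*
2. *Let $D,B$ be disjoint, with $D\cup B$ wandering for $\Lambda$. If $M$ pushes into $B$, then $D$ is wandering for $\langle\Lambda,M\rangle$.*

*Proof.* (1) Let $U$ be non-empty, open and wandering for $M$. Choose $g$ with $g(\partial T\setminus U)\subset B$. Then $\partial T\setminus B\subset gU$, and the non-trivial elements of $gMg^{-1}$ map $gU$ into $B$.

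(2) Apply a non-empty alternating word in $\Lambda\setminus\{1\}$ and $M\setminus\{1\}$ to a point of $D$. After each letter from $\Lambda$ the point lies outside $D\cup B$. After each letter from $M$ it lies in $B$. So it does not return to $D$. ∎

**Lemma 4.4.** *Assume $K=1$, and let $\Lambda$ be small. Let $E_0,E_1,E_2\subset\Gamma$ be finite sets, each meeting every coset $\Lambda a$ at most once. Then there are non-empty open sets $U_0,U_1,U_2\subset\partial T$ such that the sets $aU_j$, for $0\le j\le2$ and $a\in E_j$, are pairwise disjoint and their union is wandering for $\Lambda$.*

*Proof.* By repeated use of Lemma 4.2(2), choose the $U_j$ so that each $aU_j$ is wandering. For each pair $(a,j)\ne(b,k)$ we shrink the sets to arrange $\Lambda aU_j\cap bU_k=\emptyset$. This condition persists under further shrinking. Suppose $W=\lambda aU_j\cap bU_k$ is non-empty for some $\lambda\in\Lambda$.

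If $j\ne k$, choose disjoint non-empty open sets $W',W''\subset W$. Replace $U_j$ by $(\lambda a)^{-1}W'$ and $U_k$ by $b^{-1}W''$.

If $j=k$, then $h=b^{-1}\lambda a\ne1$. By Lemma 4.1(4), $h$ moves a point of the non-empty open set $U_j\cap h^{-1}U_j$. So this set has a non-empty open subset $U$ with $hU\cap U=\emptyset$. Replace $U_j$ by $U$.

In both cases, the new sets $\lambda aU_j$ and $bU_k$ are disjoint subsets of the old wandering set $bU_k$. So no $\Lambda$-translate of one meets the other. ∎

The second half of the next proof follows the inductive scheme of Hull and Osin [HO], implemented here by ping-pong on $\partial T$.

**Proposition 4.5.** *Let $M_1,M_2,\dots$ be small subgroups. There is a faithful transitive $\Gamma$-set in which each $M_n$ fixes a point. If $K=1$, it can be chosen highly transitive.*

*Proof.* By Lemma 4.1(2), choose pairwise disjoint non-empty open sets $D,B_1,B_2,\dots$. Conjugate each $M_n$ so that it pushes into $B_n$. A non-empty product of non-trivial elements of these groups, with consecutive factors taken from different groups, maps $D$ into $\bigcup B_n$. So $\Lambda=\langle M_1,M_2,\dots\rangle$ is small, and $\Gamma/\Lambda$ proves the first assertion.

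Now let $K=1$. We construct an increasing sequence of pairs $(\Lambda,F)$, where $\Lambda$ is small and $F\subset\Gamma\setminus\Lambda$ is finite. Start from $(\{1\},\emptyset)$ and carry out the following countably many tasks, one at each step.

* (a) For a given $g\ne1$, put a conjugate of $g$ into $F$.
* (b) For a given $n$, put a conjugate of $M_n$ into $\Lambda$.
* (c) For given $a_1,\dots,a_k,b_1,\dots,b_k\in\Gamma$, suppose the current cosets $a_i\Lambda$ are distinct and the current cosets $b_i\Lambda$ are distinct. Then put all the $b_i^{-1}ga_i$ into $\Lambda$, for some $g\in\Gamma$. Otherwise do nothing.

Task (a) is possible because $\Lambda$ contains no non-trivial normal subgroup of $\Gamma$.

For (b) and (c), let $E_0\ni1$ be a set of representatives of the cosets $\Lambda c$ with $c\in F\cup\{1\}$. In case (b) put $E_1=\{1\}$ and $E_2=\emptyset$. In case (c) put $E_1=\{a_i^{-1}\}$ and $E_2=\{b_i^{-1}\}$. Apply Lemma 4.4 and set
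$$D=E_0U_0,\qquad B=E_1U_1\cup E_2U_2 .$$

In case (b), let $M$ be a conjugate of $M_n$ which pushes into $B$.

In case (c), choose $g$ with $g(\partial T\setminus U_1)\subset U_2$, and put $s_i=b_i^{-1}ga_i$. Then $s_i$ maps the complement of $a_i^{-1}U_1$ into $b_i^{-1}U_2$, and $s_i^{-1}$ maps the complement of $b_i^{-1}U_2$ into $a_i^{-1}U_1$. These $2k$ sets are disjoint, so every non-empty reduced word in the $s_i$ maps $\partial T\setminus B$ into $B$. Thus $M=\langle s_1,\dots,s_k\rangle$ pushes into $B$.

In both cases $D$ is wandering for $\Lambda'=\langle\Lambda,M\rangle$ by Lemma 4.3(2), so $\Lambda'$ is small. If $c\in E_0\setminus\{1\}$, then $cU_0\subset cD\cap D$, so $c\notin\Lambda'$. Hence $\Lambda'\cap F=\emptyset$, and $(\Lambda',F)$ is the next pair.

Let $\Lambda_\infty$ be the union of the subgroups constructed. The action on $\Gamma/\Lambda_\infty$ is faithful by (a), and each $M_n$ fixes a point by (b). Cosets which are distinct modulo $\Lambda_\infty$ are distinct at every stage, so (c) gives high transitivity. ∎

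**Proof of Theorem D.** Apply Lemma 2.1 to $R(\Gamma)$. Since $K$ is finite and $K\cap R(\Gamma)=1$, the points with trivial stabilizer in $K$ form an invariant set $Z$ of mean $1$. So $Z$ is an amenable $\Gamma$-set on which $K$ acts freely.

Let $X_n$ be the product of $Z$ with the $n$-th set given by the hypothesis. It is amenable by (M2), and $K$ acts freely on it. Each of its $\Gamma$-orbits still contains at least $n$ $\Gamma_e$-orbits. Hence there are $n$ disjoint $\Gamma_e$-invariant subsets of $X_n$, each meeting every $\Gamma$-orbit. One of them, $O_n$, has mean at most $1/n$.

Apply Lemma 3.2 to $(X_n,O_n)$ to obtain $Y_n$. By Lemma 3.2(2) and (M3), $Y=\bigsqcup Y_n$ is amenable. Its point stabilizers preserve proper subtrees and meet $K$ trivially, so they are small.

Apply Proposition 4.5 to a list containing one stabilizer from each orbit of $Y$. We obtain a faithful transitive $\Gamma$-set $X$, highly transitive if $K=1$, in which each of these stabilizers fixes a point. This gives an equivariant map $Y\to X$, so $X$ is amenable by (M1). ∎

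## 5. Finite edge groups

**Proof of Theorem A.** Let $T$ be the Bass–Serre tree of a splitting over a finite group $\Sigma$. If $T$ is a line or $\Gamma$ fixes an end, then $\Gamma$ is infinite and virtually cyclic, and both sides of the equivalence hold. Otherwise $(*)$ holds. Finite groups fix vertices, so by Lemma 3.1 the kernel of the action is the largest finite normal subgroup $K$.

Suppose $X$ is a faithful, transitive, amenable $\Gamma$-set. It is infinite, so $\Gamma$ is not virtually (F), by Lemma 2.2. Let $k\in K\setminus\{1\}$. The set $X\setminus\operatorname{Fix}k$ is non-empty and invariant under the centralizer of $k$, which has finite index. So finitely many of its translates cover $X$, and it has positive mean. Thus $k\notin R(\Gamma)$.

Conversely, suppose $\Gamma$ is not virtually (F) and $K\cap R(\Gamma)=1$. By Lemma 2.2, for every $n$ there is an amenable $\Gamma$-set all of whose orbits have more than $n|\Sigma|$ points. Each such orbit contains at least $n$ $\Sigma$-orbits. Theorem D gives both remaining assertions. ∎

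For Theorem B we need to extend a compatible family to $\Gamma$. We do this by matching Følner sets, as in [Mo2] and [Fi], but now the edge groups need not act freely.

**Proposition 5.1.** *For every compatible family $(N_v)$ there is a closed subgroup $N\trianglelefteq\Gamma$ with $N\cap\Gamma_v=N_v$ for all $v$.*

*Proof.* Orient the edges. For an edge $e$ from $v$ to $w$, let $s_e:\Sigma_e\to\Gamma_v$ and $r_e:\Sigma_e\to\Gamma_w$ be the embeddings. Let $\Pi$ be generated by the vertex groups and one letter $t_e$ for each edge, subject to
$$t_e\,r_e(x)\,t_e^{-1}=s_e(x)\qquad(x\in\Sigma_e).$$
Fix a vertex $v_0$ and a maximal subtree. Let $p_v$ be the product of the letters $t_e^{\pm1}$ along the path in this subtree from $v_0$ to $v$. By [Se, I.5.1], $\Gamma$ is the subgroup of $\Pi$ generated by its vertex groups $p_v\Gamma_vp_v^{-1}$ and by the elements $p_vt_ep_w^{-1}$, for $e$ from $v$ to $w$.

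By Lemma 2.1 and (M5), there are $\Gamma_v$-sets $X_v$ and Følner sequences $(F_{v,n})_n$ in them with the following property. For each $g\in\Gamma_v$ and all large $n$, the element $g$ fixes every point of $F_{v,n}$ if $g\in N_v$, and no point of $F_{v,n}$ otherwise.

Let $X$ be the disjoint union of infinitely many copies of each induced set $\Pi\times_{\Gamma_v}X_v$. As a $\Gamma_v$-set, it contains infinitely many copies of $X_v$. Replacing $F_{v,n}$ by a finite union of copies, we may assume that $F_{v,n}\subset X$ and that $|F_{v,n}|=c_n$ is independent of $v$. Write $A_n\approx B_n$ if $|A_n\triangle B_n|/c_n\to0$.

Fix an edge $e$ from $v$ to $w$, and let $\Sigma_e$ act on $X$ through $s_e$. Consider the $\Sigma_e$-invariant sets
$$A_n=s_e(\Sigma_e)F_{v,n}\approx F_{v,n},\qquad B_n=t_e\,r_e(\Sigma_e)F_{w,n}\approx t_eF_{w,n}.$$
By compatibility, for large $n$ both are unions of orbits isomorphic to $\Sigma_e/N_e$. Permuting the orbits in $A_n\cup B_n$, we obtain a permutation $u_{e,n}$ of $X$ which commutes with $s_e(\Sigma_e)$, such that one of $A_n$ and $u_{e,n}B_n$ contains the other. Both sets have size $c_n+o(c_n)$, so
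$$u_{e,n}t_eF_{w,n}\approx F_{v,n}.$$

Define a new action $\pi_n$ of $\Pi$ on $X$: the vertex groups act as before, and $\pi_n(t_e)=u_{e,n}t_e$. The relations hold because $u_{e,n}$ commutes with $s_e(\Sigma_e)$. The last display gives $\pi_n(p_v)F_{v,n}\approx F_{v_0,n}$. Hence $\pi_n(g)F_{v_0,n}\approx F_{v_0,n}$ for each of the above generators $g$ of $\Gamma$, and therefore for all $g\in\Gamma$.

Apply (M3) to the uniform measures on $F_{v_0,n}$ in the $\Gamma$-sets $(X,\pi_n)$. This gives an invariant mean $m$. For $g\in\Gamma_v$, the proportion of $F_{v_0,n}$ fixed by $\pi_n(p_vgp_v^{-1})$ tends to $1$ if $g\in N_v$ and to $0$ otherwise. So $N=N(m)$ is as required. ∎

**Proof of Theorem B.** (1) The family $(R(\Gamma)\cap\Gamma_v)$ is compatible, so $N_v\le R(\Gamma)\cap\Gamma_v$. Proposition 5.1 gives the reverse inclusion.

(2) Let $N$ be the normal closure in $\Gamma$ of the $N_v$. Then $N\le R(\Gamma)$, and comparing presentations gives $\Gamma/N=\overline\Gamma$. So if $\overline\Gamma$ is finite, $R(\Gamma)$ has finite index.

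Conversely, suppose $R(\Gamma)$ has finite index. By (1), all the $\Gamma_v/N_v$ are finite. So $\overline\Gamma$ is virtually free, hence residually finite. Thus $N$ is closed, $N=R(\Gamma)$, and $\overline\Gamma$ is finite. Now use Lemma 2.2.

(3) Since $\Gamma$ is not a vertex group, it splits over one of the edge groups. The finite normal subgroup $K$ lies in some vertex group. So the assertion follows from (1), (2) and Theorem A. ∎

The vertex groups in [Fi, Theorem 1.3] have an amenable, almost free action with infinite orbits. They are therefore infinite and satisfy $R(\Gamma_v)=1$. That theorem thus falls under the case of Theorem B in which all $N_v$ are trivial.

**Proof of Corollary 1.1.** The freeness assumption says that each $R(\Gamma_v)$ meets the incident edge groups trivially. So the least compatible family is $N_v=R(\Gamma_v)$. As $K\le\Sigma$, we have $K\cap N_v=1$.

In (1), $\overline\Gamma$ is an HNN extension, hence infinite, and Theorem B applies.

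In (2), $\overline\Gamma=(\Gamma_1/R(\Gamma_1))*_\Sigma(\Gamma_2/R(\Gamma_2))$. This group is finite exactly when one factor equals $\Sigma$ and the other is finite. The first factor equals $\Sigma$ exactly when $\Gamma_1=R(\Gamma_1)\rtimes\Sigma$. Also, $\Gamma$ is finitely generated exactly when $\Gamma_1$ and $\Gamma_2$ are. The claim now follows from Theorem B and Lemma 2.2. ∎

## 6. Examples

Every amenable action of a Kazhdan group has a finite orbit [GM]. By (M1), the union of the infinite orbits is therefore null. In particular, an infinite simple Kazhdan group has (F).

**The answer depends on the embedding of the edge group.** Let $S$ be an infinite simple Kazhdan group containing an involution, such as a suitable Kac–Moody group [CR]. Let $\Gamma=\mathrm{SL}_4(\mathbb Z)*_{\mathbb Z/2}S$. Here $K=1$, and every compatible family has $N_v=S$ at the vertex $S$.

* If $\mathbb Z/2$ is the centre of $\mathrm{SL}_4(\mathbb Z)$, then $\overline\Gamma=\mathrm{PSL}_4(\mathbb Z)$, since this quotient is residually finite. So $\Gamma$ has a faithful, highly transitive, amenable action.
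* Any other involution normally generates a subgroup of finite index in $\mathrm{SL}_4(\mathbb Z)$, by the normal subgroup theorem. Then $\overline\Gamma$ is finite and $\Gamma\notin\mathcal A$.

**The condition on $K$ is needed.** Let $H$ be the preimage of $\mathrm{Sp}_4(\mathbb Z)$ in the connected triple cover of $\mathrm{Sp}_4(\mathbb R)$. It is a Kazhdan group. By Deligne [De], the kernel $Z\cong\mathbb Z/3$ of the covering lies in every subgroup of finite index of $H$. Hence $Z\le R(H)$. The group $\Gamma=\mathrm{HNN}(H,Z,\mathrm{id})$ has infinitely many ends and maps onto $\mathbb Z$. However, $Z\le K\cap R(\Gamma)$, so $\Gamma\notin\mathcal A$.

**Commensurated Kazhdan edge groups.** Let $H=\mathrm{SL}_3(\mathbb Z)$ and $g=\operatorname{diag}(2,1,1/2)$. Put $\Sigma=H\cap g^{-1}Hg$ and $\theta(x)=gxg^{-1}$, and let $\Gamma=\mathrm{HNN}(H,\Sigma,\theta)$. A normal subgroup of $\Gamma$ contained in $\Sigma$ stays integral under conjugation by all powers of $g$, so it is diagonal. Being normal in $H$, it is trivial. Hence $\Gamma\in\mathcal A$ by Corollary 1.2. Here the stabilizer of every finite path is an infinite Kazhdan group, so this splitting satisfies the hypotheses of neither [Fi] nor the tree theorems of [AG].
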